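# Relative $K_0$, annihilators in complexes of any length and Fitting ideals of K-groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Snaith showed that the class in $K_0(\mathbf Z_l[G],\mathbf Q_l)$ of a perfect complex with two adjacent finite homology groups produces annihilators of those groups. We determine exactly when his relation extends to longer complexes. Suppose that the abelian group $G$ has $l$-rank $d$ and that the range of degrees contains $s$ integers with the parity of the degree to be annihilated. Then the relation holds for all complexes if and only if $(d-1)(s-1)\le1$. We also settle the Fitting ideal version and give a sharp substitute valid for every $G$. Finally we compute the Fitting ideal of $K_{2n-2}(\mathcal O_L)$, for even $n$ and every abelian extension $L/K$ of totally real fields. This proves Snaith's strengthening of the Coates–Sinnott conjecture, with the ramified Euler factors removed.

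## 1 Introduction

**1.1** Let $l$ be a prime and $G$ a finite abelian group. Let $d$ be the minimal number of generators of its Sylow $l$-subgroup. Put $R=\mathbf Z_l[G]$ and $\mathcal Q=\mathbf Q_l[G]$. We write $\mathrm{ann}(M)$ and $\mathrm{Fit}(M)$ for the annihilator and Fitting ideal of a finite $R$-module $M$. The dual $M^\vee=\mathrm{Hom}(M,\mathbf Q_l/\mathbf Z_l)$ carries the action $(rf)(x)=f(rx)$.

A *torsion complex* is a perfect complex of $R$-modules with finite homology. Such a complex $C$ has a class
$$\delta(C)\in K_0(\mathbf Z_l[G],\mathbf Q_l)\cong \mathcal Q^*/R^*,$$
normalised so that the class of a square matrix in degrees $1$ and $0$ is its determinant. This is the element $det(X)^{-1}$ of [22].

Fix integers $a\le q\le b$ and suppose that $H_i=H_i(C)$ vanishes outside $[a,b]$. Put $M_i=H_i$ for $i<q$ and $M_i=H_i^\vee$ for $i>q$. Let $m_i$ be the minimal number of generators of $M_i$. Reading congruences between degrees modulo $2$, we consider the relation
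$$\delta(C)^{(-1)^q}\prod_{i\not\equiv q}t_i^{m_i}\in\mathrm{ann}(H_q)\qquad\text{for all } t_i\in\mathrm{ann}(H_i).\tag{1}$$
Snaith's main theorem ([22] Theorem 2.4) is the case $[a,b]=[0,1]$, with $\mathrm{Fit}(H_q)$ allowed on the right when $d\le1$. In ([22] §§5.2–5.3) he asks for an efficient version with more homology groups, in view of applications to vanishing cycles and to surfaces.

**Question 1.2** For which $G,a,q,b$ does (1) hold for every $C$?

The arithmetic motivation is as follows. Let $L/K$ be an abelian extension of totally real number fields with group $G$, and let $n\ge2$. For a finite set $S$ of finite primes of $K$ define $\Theta_S\in\mathbf Q[G]$ by $\chi(\Theta_S)=L_{K,S}(1-n,\chi^{-1})$ for all characters $\chi$. This element is zero for odd $n$. Put
$$I=\mathrm{ann}\big(H^0(L;\mathbf Q_l/\mathbf Z_l(n))\big).$$

**Conjecture 1.3** ([22] Conjecture 1.3 and Remark 1.4(ii)) If $S$ contains the primes which ramify in $L/K$ then
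$$\Theta_S\cdot I\subseteq\mathrm{Fit}(K_{2n-2}(\mathcal O_L)\otimes\mathbf Z_l).$$

In [22] the conjecture is printed without $S$. Example 4.7 shows that the ramified Euler factors have to be removed, as they are in the conjecture of Coates and Sinnott [3].

**Remark 1.4** (i) For $[a,b]=[0,1]$, Burns and Greither ([1] Lemma 5) obtained the equality $\delta(C)\mathrm{Fit}(H_1^\vee)=\mathrm{Fit}(H_0)$ for every $G$. Kataoka's shifted Fitting invariants [15] are defined by longer resolutions by modules of projective dimension one. The covers of §2.2 adapt this idea.

(ii) Snaith's application to cyclotomic fields ([22] Theorem 1.6) has been superseded. For even $n$ and $S$ containing the ramified primes and those above $l$, it is now known that
$$\mathrm{Fit}\big(H^2_{\text{ét}}(\mathcal O_{L,S};\mathbf Z_l(n))\big)=\Theta_S\cdot I.\tag{2}$$
For odd $l$ this was proved in [1] and [13] under hypotheses on $\mu$-invariants, and in general by Johnston and Nickel [14], using [4]. For $l=2$ it is contained in Chen's preprint ([2] Theorem 4.1), which rests on [5] and [18]. We use (2) only in §4.

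(iii) Conjecture 1.3 does not follow formally from (2). The group $K_{2n-2}(\mathcal O_L)$ is a submodule of $K_{2n-2}(\mathcal O_{L,S})$, and the Fitting ideal of a module need not lie in that of a submodule.

(iv) For $K=\mathbf Q$ and odd $l$, descriptions of such Fitting ideals by Stickelberger ideals go back to Kurihara [17]. Over totally real fields, and for odd $l$, the related unramified Iwasawa module is treated by Greither [11] away from the Teichmüller component, and by Gambheera [10] after smoothing at a non-empty set of primes. Greither, Kataoka and Kurihara [12] treat the $l$-ramified Iwasawa module. As in their work, we shall compare a global complex with local ones.

**1.5** Our first theorem answers Question 1.2. Let $s$ be the number of integers $i\in[a,b]$ with $i\equiv q$. Since $t_i^{m_i}\in\mathrm{Fit}(M_i)$, the left side of (1) lies in the fractional ideal
$$J(C)=\delta(C)^{(-1)^q}\prod_{i\not\equiv q}\mathrm{Fit}(M_i).$$

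**Theorem 1.6**

*(i) Relation (1) holds for all torsion complexes with homology in $[a,b]$ if and only if*
$$(d-1)(s-1)\le1.$$
*In that case $J(C)\subseteq\mathrm{ann}(H_q)$. Otherwise there is such a complex with $H_i=0$ for all $i\not\equiv q$ and $\delta(C)^{(-1)^q}\notin R$.*

*(ii) Relation (1), with $\mathrm{Fit}(H_q)$ on the right, holds for all these complexes if and only if $d\le1$ or $[a,b]\subseteq[q,q+1]$. In that case $J(C)\subseteq\mathrm{Fit}(H_q)$.*

Thus Snaith's relation holds in every degree for complexes of any length when $d\le1$. It holds in every degree for four consecutive homology groups, but not five, when $d=2$, and for only two when $d\ge3$. For the middle one of three groups it holds for every $G$, which is the form of relation predicted in ([22] §5.2).

Outside this range the following substitute is available.

**Theorem 1.7**

*Let $G$ and $C$ be arbitrary. For each $i\ne q$ in $[a,b]$ choose $t_i\in\mathrm{ann}(H_i)\cap\mathcal Q^*$ and a resolution of $M_i$ by free $R/t_i$-modules of finite ranks $\beta_0,\beta_1,\dots$. Put $e_i=\beta_j-\beta_{j-1}+\dots\pm\beta_0$, where $j=|i-q|-1$. Then*
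$$\delta(C)^{(-1)^q}\prod_{i\neq q}t_i^{e_i}\in\mathrm{ann}(H_q).$$
*For every $G$ and $q\ge1$ there is an example, with homology in degrees $0$ and $q$, in which $e_0$ cannot be lowered.*

Now return to $L/K$. For a finite prime $v$ of $K$ let $\varphi_v\in G$ be a Frobenius element. Let $\nu_v$ be the sum of the elements of the inertia group and $\epsilon_v$ their average. Put
$$E_v(j)=1-\epsilon_v\varphi_v^{-1}Nv^j,\qquad U_v=R\nu_v+RE_v(n-1).$$
The $U_v$ are twists of the local factors in the Sinnott–Kurihara ideal (see [4]). Put $c_n=2^{[K:\mathbf Q]}$ if $4\mid n$ and $c_n=1$ otherwise.

**Theorem 1.8**

*Let $l$ be any prime and let $n\ge2$ be even. Let $\Sigma$ be a finite set of finite primes of $K$ containing those above $l$, and let $V$ be the set of ramified primes outside $\Sigma$. Then*
$$c_n\,\mathrm{Fit}(K_{2n-2}(\mathcal O_{L,\Sigma})\otimes\mathbf Z_l)=\Theta_\Sigma\Big(I\prod_{v\in V}U_v+\sum_{w\in V}E_w(n)\prod_{v\in V-\{w\}}U_v\Big).$$
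*When $\Sigma$ consists of the primes above $l$, the module on the left is $K_{2n-2}(\mathcal O_L)\otimes\mathbf Z_l$.*

The case $V=\emptyset$ is the known result of Remark 1.4(ii) (see also [2] Theorem 4.2).

**Corollary 1.9**

*Conjecture 1.3 holds for every $L/K$, every $n\ge2$ and every prime $l$, even with its right side multiplied by $c_n$.*

Theorems 1.6 and 1.7 are proved in §2. In §3 we apply Theorem 1.6 to varieties of any dimension over finite fields. Theorem 1.8 and Corollary 1.9 are proved in §4.

## 2 Annihilator/Fitting ideal relations for torsion complexes

**2.1** The class $\delta$ is multiplicative in distinguished triangles and commutes with base change [16]. Since $\mathrm{Hom}_R(-,R)\cong\mathrm{Hom}_{\mathbf Z_l}(-,\mathbf Z_l)$, we have $\mathrm{Ext}^1_R(M,R)\cong M^\vee$ for finite $M$. The complex $C^\dagger=\mathrm{Hom}_R(C,R)[1]$ satisfies
$$H_i(C^\dagger)=H_{-i}(C)^\vee,\qquad\delta(C^\dagger)=\delta(C).$$

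The ring $R$ is a product of local rings, and over each of them $C$ has a minimal free model. The lowest non-zero term of a minimal complex carries homology. Applying this to $C$ and $C^\dagger$ shows that the model lies in degrees $[a,b+1]$, and that its rank in degree $b+1$ is the number of generators of $H_b^\vee$. In particular
$$\mathrm{Fit}(H_q)=\delta(C)^{(-1)^q}R\qquad\text{if }H_i=0\text{ for all }i\ne q.\tag{3}$$

For an exact sequence $0\to M'\to M\to M''\to0$ of finite modules we have
$$\mathrm{Fit}(M')\mathrm{Fit}(M'')\subseteq\mathrm{Fit}(M)\subseteq\mathrm{Fit}(M'').$$
The first inclusion is an equality if $M''$ has projective dimension at most one. If $d\le1$ then $\mathrm{Fit}(M)=\mathrm{Fit}(M^\vee)$ ([19] Appendix; [22] Proposition 2.8). In that case $\mathrm{Fit}(M)$ lies in the Fitting ideal of every subquotient of $M$.

**2.2** *Covers*

Let $M$ be finite and $j\ge0$. A *$j$-cover* of $M$ is a torsion complex $P$ of projective modules in degrees $[0,j+1]$, together with a morphism $P\to M$ whose cone has homology only in degree $j+1$. Denote this homology by $\Omega(P)$. Thus a $0$-cover is a surjection onto $M$ from a finite module of projective dimension at most one, and $\Omega(P)$ is its kernel.

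The classes $\delta(P)$ of the $0$-covers generate $\mathrm{Fit}(M)$. They lie in it by (3). Conversely, let $A$ be an $r\times r$ matrix of relations among $r$ generators of $M$. The integer $|M|^r$ is the class of the cover $(R/|M|R)^r$. For a suitable multiple $N$ of this integer, $\det(A+N)$ lies in $\mathcal Q^*$, so it too is the class of a cover. Finally $\det A\equiv\det(A+N)$ modulo $N$.

**Lemma 2.3**

*Let $C$ be a torsion complex and $i<k$, with $H_p(C)=0$ for $i<p<k$. Let $P$ be a $(k-i-1)$-cover of $H_i(C)$. Then there is a torsion complex $C'$ with*
$$\delta(C')=\delta(C)\,\delta(P)^{-(-1)^i},\qquad H_i(C')=0,$$
*with an exact sequence $0\to H_k(C)\to H_k(C')\to\Omega(P)\to0$, and with the same homology as $C$ in all other degrees.*

*The same holds for $i>k$, using an $(i-k-1)$-cover, if every homology group of $C$ and $C'$ is replaced by its dual.*

**Proof**

Consider the triangle $\tau_{\ge k}C\to\tau_{\ge i}C\to H_i(C)[i]$. The complex $P[i]$ consists of projectives in degrees at most $k$, so every morphism from it to $(\tau_{\ge k}C)[1]$ is zero. Hence $P[i]\to H_i(C)[i]$ lifts to $\alpha:P[i]\to\tau_{\ge i}C$.

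Let $C'$ be the cone of the composite $P[i]\to C$. The octahedral axiom gives triangles
$$\tau_{\ge k}C\to\mathrm{Cone}(\alpha)\to\Omega(P)[k],\qquad\mathrm{Cone}(\alpha)\to C'\to\tau_{<i}C,$$
and the assertions follow. For $i>k$ apply this to $C^\dagger$ and dualise again. □

**2.4** *Proof of Theorem 1.7*

Truncate the chosen resolution of $M_i$ after degree $j=|i-q|-1$. Since $R/t_i$ has projective dimension at most one, the result is quasi-isomorphic to a $j$-cover $P_i$, and $\delta(P_i)^{(-1)^j}=t_i^{e_i}$.

Apply Lemma 2.3 with $k=q$, first for $i=q-1,q-2,\dots,a$ and then for $i=q+1,\dots,b$. The step at $i$ multiplies $\delta^{(-1)^q}$ by $t_i^{e_i}$. We end with a complex whose only homology lies in degree $q$ and has $H_q$ as a subquotient. The relation now follows from (3).

For the example, recall that every finite $\mathbf F_l[G]$-module embeds in a free one. So there is an exact sequence $0\to\mathbf F_l\to C_q\to\dots\to C_0$ with each $C_i$ free over $\mathbf F_l[G]$ and $C_q$ of rank one. Take $t_0=l$ and use $C$ as the beginning of a resolution of $H_0(C)$. Then $\delta(C)^{(-1)^q}l^{e_0-1}=1$, which does not annihilate $H_q(C)=\mathbf F_l$. □

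**2.5** *A determinant form*

The case $d=2$ needs some preparation. Let $A$ be a Noetherian local ring in which $l$ is neither a unit nor a zero divisor. Let $T=(T_2\to T_1\to T_0)$ be the beginning of a resolution of a finite $A$-module $M$ by free modules of finite rank. Put
$$Z(T)=\ker(T_2\to T_1),\qquad r=\mathrm{rk}\,T_2-\mathrm{rk}\,T_1+\mathrm{rk}\,T_0 .$$
The sequence $0\to Z(T)\to T_2\to T_1\to T_0\to0$ becomes split exact when $l$ is inverted. The determinant functor [16] therefore gives an isomorphism
$$\omega_T:\textstyle\bigwedge^rZ(T)[1/l]\longrightarrow A[1/l],$$
well defined up to $A^*$. It commutes with base change and is multiplicative in short exact sequences of complexes. Its definition, and these properties, use only exactness after inverting $l$.

Let $\mathcal N(T)$ be the $A$-module generated by the elements $\omega_T(z_1\wedge\dots\wedge z_r)$ with $z_j\in Z(T)$. We need two observations.

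(a) *$\mathcal N(T)$ depends only on $M$.* Indeed $T$ is obtained from the truncated minimal resolution by adding complexes $A\xrightarrow{1}A$ and copies of $A$ in degree $2$. Neither operation changes $\mathcal N$.

(b) *If $A$ is Cohen–Macaulay of dimension at least two then $\mathcal N(T)\subseteq A$, with equality if $Z(T)$ is free.* At a prime $\mathfrak p$ of height one we have $M_{\mathfrak p}=0$. Hence the localised sequence is split exact and $\mathcal N(T)_{\mathfrak p}=A_{\mathfrak p}$. An element of $A[1/l]$ which is integral at all such $\mathfrak p$ lies in $A$. If $Z(T)$ is free then $\mathcal N(T)$ is principal, and the same argument applies to the inverse of a generator.

**Proposition 2.6**

*Suppose that $d=2$ and that $C$ is a torsion complex with homology only in degrees $0$ and $2$. Then $\delta(C)$ lies in $R$ and annihilates both $H_0(C)$ and $H_2(C)$.*

**Proof**

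We may replace $R$ by one of its local factors. This has the form $\Lambda/(f,g)$, where $\Lambda=\mathcal O[[x,y]]$, $\mathcal O$ is unramified over $\mathbf Z_l$, and
$$f=(1+x)^{l^\alpha}-1,\qquad g=(1+y)^{l^\beta}-1.$$
By §2.1 we may take $C=(F_3\to F_2\to F_1\to F_0)$ with free terms. Then $F_{\le2}$ begins a resolution of $M=H_0(C)$, and $\delta(C)$ is the value of $\omega_{F_{\le2}}$ on a basis of $F_3$. By §2.5(a), $\delta(C)\in R$ will follow if $\mathcal N(T)\subseteq R$ for one truncated resolution $T$ of $M$.

*Step 1.* We build $T$ from homotopies, following Shamash and Eisenbud (see [8]). Let $0\to B_3\to B_2\to B_1\to B_0$ be a free $\Lambda$-resolution of $M$, with differential $\partial$. Choose maps $\sigma_f,\sigma_g$ of degree one with
$$\partial\sigma_f+\sigma_f\partial=f,\qquad\partial\sigma_g+\sigma_g\partial=g.$$
Let $T$ be the reduction modulo $(f,g)$ of
$$B_2\oplus B_0\oplus B_0\xrightarrow{(\partial,\sigma_f,\sigma_g)}B_1\xrightarrow{\partial}B_0 .$$
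It is a complex with $H_0(T)=M$. It is exact in the middle, because $\partial z=fv+gw$ implies that $z-\sigma_fv-\sigma_gw$ lies in $\ker\partial=\partial B_2$.

Omit the last summand and reduce only modulo $f$. In the same way this gives a truncated resolution $T^f$ of $M$ over $\Lambda/f$. Define $T^g$ symmetrically. By §2.5(b),
$$\mathcal N(T^f)\subseteq\Lambda/f,\qquad\mathcal N(T^g)\subseteq\Lambda/g,\qquad\mathcal N(B_{\le2})=\Lambda.\tag{4}$$

*Step 2. The natural map $Z(T^f)\oplus Z(T^g)\to Z(T)$ is surjective.* Lift an element of $Z(T)$ to $(u,v,w)$, so that
$$\partial u+\sigma_fv+\sigma_gw=fz+gz'\qquad(z,z'\in B_1).$$
The element $(\sigma_fz,\partial z,0)$ comes from $Z(T^f)$ and $(\sigma_gz',0,\partial z')$ comes from $Z(T^g)$. After subtracting them we may assume that $\partial u+\sigma_fv+\sigma_gw=0$. Applying $\partial$ gives $fv+gw=0$, so $w\in fB_0$. Thus $(u,v)$ defines an element of $Z(T^f)$, and it maps to the class of $(u,v,w)$.

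*Step 3.* Write a bar for base change to $R$. The antidiagonal and the sum give an exact sequence of complexes
$$0\to\overline B_{\le2}\to\overline T{}^f\oplus\overline T{}^g\to T\to0.$$
Let $\kappa$ be the exterior product of the antidiagonal images in $Z(T^f)\oplus Z(T^g)$ of a basis of $B_3$. Given $z_1,\dots,z_r\in Z(T)$, choose preimages $y_1,\dots,y_r$ by Step 2. By multiplicativity and the last part of (4), up to a unit of $R$,
$$\omega_T(z_1\wedge\dots\wedge z_r)=\omega_{\overline T{}^f\oplus\overline T{}^g}(\kappa\wedge y_1\wedge\dots\wedge y_r).$$
Laplace expansion writes the right side as a sum of products. Each product has one factor in the image of $\mathcal N(T^f)$ and one in the image of $\mathcal N(T^g)$. By (4) the sum lies in $R$. Hence $\delta(C)\in R$ for every $C$ as in the proposition.

*Step 4.* Write $F_0=R^m$ and let $Y\subseteq F_0$ be the image of $F_1$. Any $\lambda\in\mathrm{Hom}_R(Y,R)$ is given by a row $(\lambda_1,\dots,\lambda_m)$ with entries in $R[1/l]$. Fix $j$ and choose an integer $N$ for which $\lambda_j+N$ is invertible in $R[1/l]$.

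Replacing the $j$-th coordinate function $x_j$ by $\lambda+Nx_j$ defines an injection $Y\to R^m$ of determinant $\lambda_j+N$. Compose the differential $F_1\to F_0$ with this injection. The new complex again has homology only in degrees $0$ and $2$, and its class is $(\lambda_j+N)\delta(C)$. By Step 3, $\delta(C)\lambda_j\in R$.

Thus $\delta(C)\lambda$ extends to a homomorphism $F_0\to R$ for every $\lambda$. This says that $\delta(C)$ annihilates $\mathrm{Ext}^1_R(M,R)=M^\vee$, and hence $M$. The same result for $C^\dagger[2]$ deals with $H_2(C)$. □

**Proposition 2.7**

*Let $(d,s)$ be $(3,2)$ or $(2,3)$ and let $G=(\mathbf Z/l)^d$. There is a torsion complex $C$ with homology only in degrees $0,2,\dots,2s-2$ such that $\delta(C)\notin R$.*

**Proof**

Let $h_1,\dots,h_r$ generate the $r=(l^d-1)/(l-1)$ subgroups of order $l$, and put $k=l^{d-1}$. Each non-trivial character is non-trivial on exactly $k$ of the $h_j$. Put
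$$D=\mathrm{diag}(h_j-1),\qquad N=\mathrm{diag}(1+h_j+\dots+h_j^{l-1}),\qquad\nu=\sum_{g\in G}g.$$
Let $A=(j^{i-1})$ be the $k\times r$ Vandermonde matrix. Its maximal minors are non-zero integers.

Set $C_0=C_{2s-1}=R^r$ and $C_i=R^k\oplus R^r$ for $0<i<2s-1$. Define
$$\begin{aligned}
\partial_1(x,y)&=DA^{tr}x+Ny,\\
\partial_i(x,y)&=(\nu x,\;Dy)&&(i\text{ even}),\\
\partial_3(x,y)&=((|G|-\nu)x,\;Ny)&&(\text{only when }s=3),\\
\partial_{2s-1}(y)&=(ADy,\;Ny).
\end{aligned}$$
This is a complex, since $DN$, $\nu D$ and $\nu(|G|-\nu)$ vanish. We examine it at each character $\psi$.

If $\psi=1$, the odd differentials multiply $y$ by $l$ and kill $x$. The even ones multiply $x$ by $l^d$ and kill $y$. So the specialised complex is exact and
$$\psi(\delta(C))=\pm\,l^{\,sr-(s-1)dk}.$$
The exponent is $3-(l-1)^2$ when $d=3$ and $3-l$ when $d=2$. In both cases it is less than $d$.

If $\psi\ne1$, write $y=(y',y'')$, where $y'$ comprises the $k$ coordinates with $\psi(h_j)\ne1$. Let $D'$ and $A'$ be the corresponding invertible $k\times k$ blocks of $\psi(D)$ and $A$. The specialised complex is the direct sum of the following isomorphisms:

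- $l:y''\to y''$, in each odd differential;
- $D':y'\to y'$, in each even differential;
- $D'A'^{tr}:x\to y'$ in $\partial_1$, and $A'D':y'\to x$ in $\partial_{2s-1}$;
- $l^d:x\to x$ in $\partial_3$, when $s=3$.

Therefore it is exact and
$$\psi(\delta(C))=\pm\det(A')^2\det(D')^{3-s}\,l^{\,s(r-k)+(s-2)dk}.$$
This is divisible by $l^d$ in both cases.

So $C$ is a torsion complex. The coefficient of the identity in $\delta(C)$ is $l^{-d}\sum_\psi\psi(\delta(C))$, which is not in $\mathbf Z_l$.

Finally, for odd $i$ the finite group $H_i(C)$ embeds in $\mathrm{coker}\,\partial_{i+1}$. This cokernel is $R^r$ or $(R/\nu)^k\oplus\bigoplus_jR/(h_j-1)$. Both are torsion free, so $H_i(C)=0$. □

**2.8** *Proof of Theorem 1.6*

*Sufficiency when $d\le1$.* We prove $J(C)\subseteq\mathrm{Fit}(H_q)$ by induction on $b-a$, starting from (3). Duality does not change Fitting ideals in this case. So, replacing $C$ by $C^\dagger$ if necessary, we may assume that $a<q$.

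For each $0$-cover $P$ of $H_a$ let $C_P$ be the complex of Lemma 2.3 with $i=a$ and $k=a+1$. By induction and §2.1,
$$J(C_P)\subseteq\mathrm{Fit}(H_q(C_P))\subseteq\mathrm{Fit}(H_q).$$
If $a\not\equiv q$ then $J(C)=\sum_PJ(C_P)$, by §2.2. If $a\equiv q$ then $\delta(C_P)^{(-1)^q}=\delta(C)^{(-1)^q}\delta(P)^{-1}$. Since $\Omega(P)$ is a submodule of $P$, we also have
$$\mathrm{Fit}(H_{a+1}(C_P))\supseteq\mathrm{Fit}(H_{a+1})\mathrm{Fit}(\Omega(P))\supseteq\mathrm{Fit}(H_{a+1})\,\delta(P).$$
Hence $J(C)\subseteq J(C_P)$, which completes the induction.

*Sufficiency in the other cases.* For each $i\not\equiv q$ in $[a,b]$ choose a $0$-cover $P_i$ of $M_i$. Apply Lemma 2.3 at each such $i$, taking $k$ to be the neighbour of $i$ on the side of $q$. The resulting complex $C'$ has homology only in the $s$ degrees of $[a,b]$ congruent to $q$. Moreover $H_q$ is a subquotient of $H_q(C')$, and
$$\delta(C')^{(-1)^q}=\delta(C)^{(-1)^q}\prod_{i\not\equiv q}\delta(P_i).$$
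As the covers vary these elements generate $J(C)$. Each annihilates the corresponding $H_q(C')$, by (3) if $s=1$ and by Proposition 2.6, after a shift, if $s=d=2$. If $[a,b]\subseteq[q,q+1]$ then $H_q$ is a quotient of $H_q(C')$, so (3) gives $J(C)\subseteq\mathrm{Fit}(H_q)$.

*Necessity.* A counterexample for a subgroup $G'$ induces one for $G$, because $R$ is free over $\mathbf Z_l[G']$.

If $(d-1)(s-1)\ge2$ then either $d\ge3$ and $s\ge2$, or $d\ge2$ and $s\ge3$. Induce the appropriate complex of Proposition 2.7 and shift it by the least $i\in[a,b]$ with $i\equiv q$. This proves (i).

For (ii) it suffices to take $G=(\mathbf Z/l)^2$ and to treat the cases $q-1\in[a,b]$ and $q+2\in[a,b]$. The minimal resolution of $\mathbf F_l$ over $\overline R=\mathbf F_l[G]$ begins $\overline R^3\to\overline R^2\to\overline R$. If a module needs three generators, the augmentation of its Fitting ideal lies in $l^3\mathbf Z_l$. Hence that Fitting ideal does not contain $l^2$.

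The complex $\overline R^2\to\overline R$ in degrees $1,0$ has $H_0=\mathbf F_l$ and $\delta^{-1}l=l^2$, while $H_1$ needs three generators. The dual complex $\overline R\to\overline R^2\to\overline R^3$ in degrees $2,1,0$ has $H_1=0$ and $\delta=l^2$, while $H_0$ needs three generators. Shifts of these are the required counterexamples. □

## 3 Varieties over finite fields

**3.1** Let $X$ be a separated scheme of finite type and dimension $r$ over $\mathbf F_p$, with $p\ne l$. Let $\pi:Y\to X$ be an étale covering with group $G$. With $F_x$ denoting geometric Frobenius at a closed point $x$, put
$$L(u)=\prod_x{\det}_R\big(1-u^{\deg x}F_x\mid(\pi_*\mathbf Z_l)_{\overline x}\big)^{-1}.$$
This is a rational function over $\mathcal Q$. For an integer $n$ with $n<0$ or $n>r$, put $\Theta=L(p^{-n})$ and $H^i=H^i_c(Y;\mathbf Z_l(n))$. Up to duality, the case of affine curves is the setting of ([22] Theorem 3.4).

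**Theorem 3.2**

*The groups $H^i$ are finite and $\Theta\in\mathcal Q^*$. The relation*
$$\Theta^{(-1)^q}\prod_{i<q,\ i\not\equiv q}\mathrm{Fit}((H^i)^\vee)\prod_{i>q,\ i\not\equiv q}\mathrm{Fit}(H^i)\subseteq\mathrm{ann}(H^q)$$
*holds in each of the following cases:*

*(i) $d\le1$, where $\mathrm{ann}(H^q)$ may be replaced by $\mathrm{Fit}(H^q)$;*

*(ii) $d=2$, $X$ is smooth and affine of pure dimension $r\le3$, and $r<q\le2r+1$;*

*(iii) $G$ is arbitrary, $X$ is a smooth affine surface and $q=4$.*

**Proof**

The geometric complex $R\Gamma_c(\overline Y;\mathbf Z_l)$ is perfect over $R$ [6], and $C=R\Gamma_c(Y;\mathbf Z_l(n))$ is the fibre of its endomorphism $1-p^{-n}F$. The eigenvalues of $F$ have weights in $[0,2r]$ ([7] §3.3), so $C$ is a torsion complex. With the indexing $H_i=H^{-i}$, the trace formula gives $\delta(C)=\Theta$.

Suppose that $X$ is smooth and affine of pure dimension $r$. Then $H^i_c(\overline Y;\mathbf Z/l)=0$ for $i<r$. Hence $H^i_c(\overline Y;\mathbf Z_l)$ is zero for $i<r$ and torsion free for $i=r$. It follows that $H^i=0$ outside $[r+1,2r+1]$. All three cases now follow from Theorem 1.6. □

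## 4 Totally real number fields

**4.1** In this section complexes are written cohomologically, with $H_i=H^{-i}$. Call a torsion complex $F=(F^0\to F^1\to F^2)$ of free modules *special* if $F^0=R$. Let $I_F$ be the ideal generated by the coordinates of $\partial(1)\in F^1$. Then $H^1(F)^\vee=R/I_F$. Put $I_F^{-1}=\{x\in\mathcal Q\mid xI_F\subseteq R\}$.

Suppose that a torsion complex has cohomology in degrees $1,2$ and that the dual of its $H^1$ is cyclic. Then it is quasi-isomorphic to a special complex, obtained by adding trivial complexes to the minimal models of §2.1.

**Proposition 4.2**

*Let $\rho_v:F\to F_v$ $(v\in V)$ be finitely many chain maps between special complexes. Suppose that each $H^1(\rho_v)$ is injective, and that $H^2(F)\to\bigoplus_vH^2(F_v)$ is surjective with kernel $M$. Put $\Delta=\delta(F)\prod_v\delta(F_v)^{-1}$. Then*
$$\mathrm{Fit}(M)=\Delta\Big(I_F\prod_vI_{F_v}^{-1}+\sum_w\prod_{v\ne w}I_{F_v}^{-1}\Big).$$

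**Proof**

In degree zero $\rho_v$ is multiplication by some $b_v\in R$. Multiplication by $b_v$ induces the dual $R/I_{F_v}\to R/I_F$ of $H^1(\rho_v)$, which is surjective. Hence
$$b_vR+I_F=R.\tag{5}$$
Put $z_v=\partial(1)\in F_v^1$. Since $F_v\otimes\mathbf Q_l$ is exact, the cocycles in $F_v^1$ form the module $Z_v=I_{F_v}^{-1}z_v$.

By hypothesis the map
$$F^2\oplus\bigoplus_vF_v^1\to\bigoplus_vF_v^2,\qquad(x,(y_v))\mapsto(\rho_vx-\partial y_v)$$
is surjective. If $F^2$ has rank $r$, the kernel $B$ of this map is therefore free of rank $r+|V|$, and $F^1$ has rank $r+1$. Projection to $F^2$ identifies $M$ with the quotient of $B$ by the $Z_v$ and by the elements $(\partial y,(\rho_vy))$ for $y\in F^1$.

The fibre of $F\to\bigoplus_vF_v$ has class $\Delta$. It is quasi-isomorphic to the complex $R\to F^1\oplus R^V\to B$ with differentials
$$1\mapsto(\partial(1),(-b_v)),\qquad(y,(a_v))\mapsto(\partial y,(\rho_vy+a_vz_v)).$$
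By Cramer's rule, deleting one column from the second matrix leaves a minor equal to $\pm\Delta$ times the corresponding coordinate of $(\partial(1),(-b_v))$.

Now $\mathrm{Fit}(M)$ is generated by determinants of $r+|V|$ relations, chosen from the $r+1$ columns belonging to $F^1$ and from the $Z_v$. Such a determinant vanishes if it uses two elements of one $Z_v$. There remain two possibilities.

- It uses every $Z_v$ and omits one column of $F^1$. These determinants generate $\Delta I_F\prod_vI_{F_v}^{-1}$.
- It uses all the columns of $F^1$ and omits one $Z_w$. These determinants generate $\Delta b_w\prod_{v\ne w}I_{F_v}^{-1}$.

The first ideal contains $\Delta I_F\prod_{v\ne w}I_{F_v}^{-1}$. So by (5) the factors $b_w$ may be dropped from the sum. □

**4.3** *The global complex*

Adopt the notation of Theorem 1.8 and put $S=\Sigma\cup V$. Let $\kappa$ be the $l$-adic cyclotomic character. Let $\mathcal T$ be the module $R$ on which a Galois element $\sigma$ acts by $\kappa(\sigma)^n(\sigma|_L)^{-1}$. Put
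$$C_L=\tau^{\le2}R\Gamma(\mathcal O_{K,S};\mathcal T).$$
By Shapiro's lemma its only cohomology groups are the finite groups
$$H^1(C_L)=H^0(L;\mathbf Q_l/\mathbf Z_l(n)),\qquad H^2(C_L)=H^2_{\text{ét}}(\mathcal O_{L,S};\mathbf Z_l(n)).$$

The complex $C_L$ is perfect, and its formation commutes with derived base change to quotients of $G$. For odd $l$ the truncation changes nothing and this is standard ([9] Proposition 1.6.5).

For $l=2$ these two properties hold for compactly supported cohomology and for local cohomology at finite primes (loc. cit.). Hence they hold for the fibre of
$$R\Gamma(\mathcal O_{K,S};\mathcal T)\to\bigoplus_{v\mid\infty}R\Gamma(K_v;\mathcal T).$$
This map is bijective on $H^i$ for $i\ge3$ ([20] 8.6.10), so truncating both sides does not change the fibre. Complex conjugations act trivially on $\mathcal T$, so each truncated real term is $\mathcal T\xrightarrow0\mathcal T\xrightarrow2\mathcal T$. This complex has both properties, and therefore so does $C_L$.

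Since $H^1(C_L)$ is a cyclic group, $C_L$ is represented by a special complex $F$ with $I_F=I$. We need (2) in the following determinantal form.

**Lemma 4.4** $\ \delta(C_L)=\Theta_S$ *in* $\mathcal Q^*/R^*$.

**Proof**

Use a subscript $m$ for objects attached to the $m$-th layer of the cyclotomic $\mathbf Z_l$-extension $L_\infty/L$. Units lift from $R_m$ to $R_{m+1}$. So by §4.3 we may choose representatives $u_m$ of $\delta(C_{L_m})\Theta_{S,m}^{-1}$ which are compatible under projection. By (2) and the case $V=\emptyset$ of Proposition 4.2, $u_mI_m=I_m$. If $I=R$ there is nothing more to prove.

Otherwise $\kappa^n$ is a character of $G(L_\infty/K)$. Let $\mathfrak p$ be the kernel of the induced map from $\Lambda=\varprojlim R_m$ to $\mathbf Z_l$. The image of $\mathfrak p$ in $R_m$ is $I_m$, so $\mathfrak p=\varprojlim I_m$. Hence $u=(u_m)$ acts as a $\Lambda$-automorphism of $\mathfrak p$.

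The ring $\Lambda$ is Cohen–Macaulay, $\Lambda[1/l]$ is regular, and $\mathfrak p$ is a prime of height one not containing $l$. Thus $\mathfrak p$ is free of rank one at every prime of height one, which gives $\mathrm{End}_\Lambda(\mathfrak p)=\Lambda$. So $u$ acts on $\mathfrak p$ as some $u'\in\Lambda^*$. Projecting to $R$ gives $(u_0-u_0')I=0$. Since $I$ has finite index, $u_0=u_0'\in R^*$. □

**Lemma 4.5**

*For $v\in V$ the complex $R\Gamma(K_v;\mathcal T)$ is represented by a special complex $F_v$ with*
$$\delta(F_v)=E_v(n-1)/E_v(n),\qquad E_v(n)\,I_{F_v}^{-1}=U_v.$$

**Proof**

Since $v\nmid l$, the absolute inertia group is an extension of $\mathbf Z_l(1)$ by a group of order prime to $l$. The invariants of the latter group in $\mathcal T$ are $eR$ for some idempotent $e\in R$. Let a generator of $\mathbf Z_l(1)$ act on them by $\gamma\in eR$.

As $G$ is abelian, $\gamma^{Nv}=\gamma$. Hence $(Nv-1)\epsilon_v\in R\nu_v$. The element $\eta=1+(Nv-1)\epsilon_v$ is a unit of $R$, because its character values are $1$ or $Nv$. On $eR$ it equals $1+\gamma+\dots+\gamma^{Nv-1}$.

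The cohomology of inertia is computed by $eR\xrightarrow{\gamma-1}eR$. Geometric Frobenius acts on this complex by $\theta=Nv^{-n}\varphi_v$ in degree zero and by $\theta\eta$ in degree one. Taking the fibre of one minus Frobenius represents $R\Gamma(K_v;\mathcal T)$ by a complex $eR\to(eR)^2\to eR$ with first differential $(\gamma-1,1-\theta)$. Add a split exact complex over $(1-e)R$ to obtain $F_v$. Then
$$\delta(F_v)=\frac{1-\theta\eta}{1-\theta}=\eta\,\frac{E_v(n-1)}{E_v(n)},$$
as one sees by multiplying by $\epsilon_v$ and by $1-\epsilon_v$.

The ideal $I_{F_v}$ is generated by $1-\theta$ and the elements $\sigma-1$, for $\sigma$ in the inertia subgroup of $G$. Therefore $x\in I_{F_v}^{-1}$ precisely when $(1-\theta)x$ lies in $R$ and is inertia invariant modulo $1-\theta$. The module $R/(1-\theta)$ is cohomologically trivial, so its inertia invariants are the multiples of $\nu_v$. Thus
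$$I_{F_v}^{-1}=R+R\,\nu_v/(1-\theta).$$
Since $E_v(n)\nu_v=-\theta^{-1}(1-\theta)\nu_v$, we obtain $E_v(n)I_{F_v}^{-1}=RE_v(n)+R\nu_v$. This equals $U_v$, because $E_v(n-1)-E_v(n)$ is an $R$-multiple of $(Nv-1)\epsilon_v$. □

**4.6** *Proof of Theorem 1.8 and Corollary 1.9*

Localisation in étale cohomology gives an exact sequence
$$0\to H^2_{\text{ét}}(\mathcal O_{L,\Sigma};\mathbf Z_l(n))\to H^2(F)\to\bigoplus_{v\in V}H^2(F_v)\to0.$$
Here we identify $H^2(L_w;\mathbf Z_l(n))$ with $H^1(k(w);\mathbf Z_l(n-1))$, where $k(w)$ is the residue field. Exactness on the left holds because $H^0(k(w);\mathbf Z_l(n-1))=0$. Exactness on the right holds because $H^3_{\text{ét}}(\mathcal O_{L,\Sigma};\mathbf Z_l(n))=0$ for even $n$.

Each restriction map $H^1(F)\to H^1(F_v)$ is injective, being an inclusion of invariants of $\mathcal T\otimes\mathbf Q_l/\mathbf Z_l$. So Proposition 4.2 applies. Since $\Theta_S=\Theta_\Sigma\prod_{v\in V}E_v(n-1)$, Lemmas 4.4 and 4.5 give
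$$\Delta=\Theta_\Sigma\prod_{v\in V}E_v(n).$$
By the second formula of Lemma 4.5, the Fitting ideal of $H^2_{\text{ét}}(\mathcal O_{L,\Sigma};\mathbf Z_l(n))$ is the right side of Theorem 1.8.

This cohomology group is naturally isomorphic to $K_{2n-2}(\mathcal O_{L,\Sigma})\otimes\mathbf Z_l$ unless $l=2$ and $4\mid n$. In the exceptional case the K-group is the kernel of the surjection onto $(R/2)^{[K:\mathbf Q]}$ given by the real places ([21] Theorem 0.6; [23] VI.8.2 and VI.9.11). That quotient has projective dimension one, so by §2.1 it contributes exactly the factor $c_n$.

Inverting the primes above $l$ does not change $K_{2n-2}\otimes\mathbf Z_l$, since the higher K-groups of their residue fields have order prime to $l$. This proves the theorem.

For the corollary we may assume that $n$ is even. Let $\Sigma$ be the set of primes above $l$, and let $S$ be as in Conjecture 1.3. For unramified $v$ the factor $E_v(n-1)$ lies in $R$, and it is a unit if $v\mid l$. Hence $\Theta_S\in\Theta_\Sigma\prod_{v\in V}U_v$. Therefore $\Theta_SI$ lies in the first summand on the right of Theorem 1.8. □

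**Example 4.7** Take $K=\mathbf Q$, $L=\mathbf Q(\sqrt5)$, $n=l=2$ and $\Sigma=\{2\}$. The trivial and non-trivial characters identify $R$ with $\{(x,y)\in\mathbf Z_2^2\mid x\equiv y\bmod2\}$. We have
$$\Theta_\emptyset=(-\tfrac1{12},-\tfrac25),\quad\Theta_\Sigma=(\tfrac1{12},-\tfrac65),\quad E_5(2)=(-24,1),\quad U_5=2\mathbf Z_2\times\mathbf Z_2,$$
and $I$ is generated by $(8,8)$ and $(0,2)$.

The first summand in Theorem 1.8 is $4\mathbf Z_2\times4\mathbf Z_2$ and the second is $2R$. So the Fitting ideal is $2R$, in agreement with $K_2(\mathcal O_L)\cong\mathbf F_2[G]$, and the second summand cannot be omitted. Moreover $8\Theta_\emptyset\notin2R$, so the inclusion of Conjecture 1.3 fails for $S=\emptyset$.
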